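\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\br}{{\bm r}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\sD}{\mathsf D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal Regularity for Shape Holomorphy on Open Arcs]{Optimal Regularity for Shape Holomorphy of Boundary Integral Operators on Multiple Open Arcs}
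\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular a family of open arcs must be for its weakly singular and hypersingular boundary integral operators to depend holomorphically on the parametrizations. For every real index $s$ of the Chebyshev--Sobolev scale we identify the largest space of parametrizations with this property. It is the Lipschitz space when $-1\le s\le0$, and is otherwise given by a Sobolev multiplier condition on the tangent vector. For kernels of Laplace type, including the Helmholtz kernel, the solutions of the integral equations are holomorphic on the same space if $s>1/2$ or $s\le s_*$. For the Laplace kernel this fails at every index in between. The threshold $s_*\in(-0.144,0)$ is the root of $B(-1-2s)=-2s$, where $B$ is the universal integral means spectrum of conformal maps.
\end{abstract}

\maketitle
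\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map of infinitely many parameters can be approximated at a dimension-independent rate if it has a bounded holomorphic extension to suitable complex polyellipses \cite{CCS}. When the parameters describe a shape, the rate is governed by the summability of the norms of the shape perturbations. It therefore matters in which norm holomorphy holds. A weaker norm admits more shapes, and it can give better rates for the same shapes.

We study this question for Dirichlet and Neumann problems outside finitely many disjoint arcs in the plane. They reduce to equations for a weakly singular boundary integral operator (BIO) $\bV_\br$ and a hypersingular BIO $\bW_\br$, where $\br$ collects the parametrizations. Pinto, Henr\'iquez and Jerez-Hanckes \cite[Theorems 5.6, 5.7 and 5.11]{PHJ} considered these operators in Chebyshev--Sobolev spaces $T^s,W^s,U^s,Y^s$, which account for the singularities at the tips. They proved that $\bV_\br:T^s\to W^{s+1}$, $\bW_\br:U^s\to Y^{s-1}$ and the corresponding solutions are holomorphic in $\br\in C^{m,\alpha}$ provided that
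\begin{equation}\label{eq:old}
m+\alpha>\max\{s+\tfrac52,\ \tfrac32-s\}.
\end{equation}

For closed boundaries, shape holomorphy is known on $C^2$ curves \cite{HS}, in Schauder spaces (see \cite{DLM} and its references), and in $L^2$ on Lipschitz surfaces \cite{DH}. Recently, Henr\'iquez \cite{Hen} treated $C^{1,1}$ surfaces and screens, and Henr\'iquez, D\"olz and Pinto \cite{HDP} treated closed Lipschitz boundaries in two and three dimensions. These two works concern the energy spaces, which correspond to $s=-\frac12$ below. At that index, holomorphy of the Helmholtz operators on arcs contained in such boundaries follows from \cite{HDP} by restriction.

Here we find the exact regularity at every index. Put
\[
\sigma(s)=\operatorname{dist}(s,[-1,0]),\qquad
X^\sigma=\{h\text{ Lipschitz on }[-1,1]:\ h'\circ\cos\text{ is a multiplier of }H^\sigma(\T)\}.
\]
Thus $X^0$ is the Lipschitz space, and $X^\sigma=\{h:h'\in W^\sigma\}$ for $\sigma>\frac12$. We prove the following.
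\begin{enumerate}
\item For every $s\in\R$, the operators $\bV_\br:T^s\to W^{s+1}$ and $\bW_\br:U^{s+1}\to Y^s$ are holomorphic in the norm of $X^{\sigma(s)}$ near every family of disjoint bi-Lipschitz arcs in that space (Theorem \ref{thm:op}). No larger linear space of coordinate functions has this property (Theorem \ref{thm:nec}).
\item For kernels of Laplace type, the solutions are holomorphic on the same space if $s>\frac12$ or $s\le s_*$, the endpoint included (Theorem \ref{thm:sol}). Here $s_*<0$ solves $B(-1-2s)=-2s$, and $B$ is the universal integral means spectrum. For each $s\in(s_*,\frac12]$ this is false for the Laplace kernel, in both the Dirichlet and the Neumann problem (Theorem \ref{thm:gap}).
\item For every $s$, the solutions are holomorphic near the arcs that lie in the closure of the polynomials in $X^{\sigma(s)}$ (Theorem \ref{thm:sol}).
\end{enumerate}
As in \cite{PHJ}, the positive statements about solutions assume uniqueness. We verify it for the Helmholtz equation on all bi-Lipschitz arcs. In the H\"older scale, our results replace \eqref{eq:old} as follows, and the new thresholds cannot be lowered.
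\[
\begin{array}{l|c|c}
 & \text{condition \eqref{eq:old}} & \text{this work}\\ \hline
\text{Dirichlet density in }T^s,\ s>0 & m+\alpha>s+\frac52 & m+\alpha>s+1\\[2pt]
\text{Neumann density in }U^s,\ s>1 & m+\alpha>s+\frac52 & m+\alpha>s
\end{array}
\]

The proof in \cite{PHJ} estimates each operator by a H\"older norm of its kernel. We instead open the arc into a closed curve by the Joukowski map, and reduce all self-interactions to the Cauchy integral on that curve. Several ingredients come from earlier work. Analytic dependence of the Cauchy integral on a chord-arc curve goes back to \cite{CMM,CM}; see also \cite{Mat}. Maz'ya and Shaposhnikova \cite{MS} used multiplier conditions to measure boundary regularity in layer potential theory. Wei and Zinsmeister \cite{WZ1,WZ2} bounded the Cauchy integral on fractional Sobolev spaces by interpolation, and studied harmonic conjugation through weighted Dirichlet energies. On general chord-arc curves, the range obtained in \cite{WZ2} corresponds to $-\frac12\le s<-\frac14$; Lemma \ref{lem:lip} extends it to the optimal range. Hedenmalm \cite{Hed} related Bergman projections to integral means. Our self-similar counterexample is a chord-arc version of the fractal approximation of Carleson--Jones and Makarov \cite{CJ,Mak}.

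\subsection*{Outline}
Sections \ref{sec:pre} and \ref{sec:bif} fix the spaces and the integral equations. Section \ref{sec:ext} constructs the holomorphic extension of one logarithmic operator, from which Section \ref{sec:main} derives the main theorems. Their sharpness is proved in Section \ref{sec:sharp}. Section \ref{sec:app} treats acoustic and elastic waves, and Section \ref{sec:end} lists what remains open. Three technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

Function spaces are complex, and dot products and dual pairings are bilinear. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the relevant variables, and $a\cong b$ if also $b\lesssim a$. The disc with centre $x$ and radius $\rho$ is $D(x,\rho)$, and $\D=D(0,1)$.

\subsection{Chebyshev and periodic Sobolev spaces}
Let $\T=\R/2\pi\mathbb Z$. The space $H^s=H^s(\T)$ has norm $\|\cdot\|_s$ and homogeneous seminorm $|\cdot|_s$, and $H^s_e,H^s_o$ are its even and odd parts. The spaces of \cite{PHJ} on $(-1,1)$ are defined by requiring the following liftings to be isomorphisms:
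\begin{align*}
T^s\ni u&\mapsto u(\cos\theta)|\sin\theta|\in H^s_e,&
W^s\ni u&\mapsto u(\cos\theta)\in H^s_e,\\
U^s\ni u&\mapsto u(\cos\theta)\operatorname{sign}(\sin\theta)\in H^s_o,&
Y^s\ni u&\mapsto u(\cos\theta)\sin\theta\in H^s_o.
\end{align*}
We identify functions with their liftings, write $t=\cos\theta$ and $\tau=\cos\phi$, and use the same symbols for finite products of these spaces. An integral operator from $T^s$ to $W^{s+1}$ with kernel $k(t,\tau)$ becomes
\[
f\mapsto\int_0^\pi k(\cos\theta,\cos\phi)f(\phi)\dd\phi .
\]
It is defined first on trigonometric polynomials and then by continuity. As a map $U^{s+1}\to T^s$ or $W^{s+1}\to Y^s$, the derivative $\mathrm d/\mathrm dt$ becomes $-\partial_\theta$, and multiplication by $b(t)$ becomes multiplication by $b(\cos\theta)\sin\theta$.

\subsection{Sobolev multipliers}
For $\sigma\ge0$, let $\cM^\sigma$ be the Banach algebra of pointwise multipliers of $H^\sigma$. We use these standard facts; see \cite{MS}.
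\begin{itemize}
\item[(M1)] $\cM^0=L^\infty$, $\cM^\sigma=H^\sigma$ for $\sigma>\frac12$, and $C^{m,\alpha}(\T)\subset\cM^\sigma$ for $m+\alpha>\sigma$. Step functions lie in $\cM^\sigma$ for $\sigma<\frac12$. Elements of $\cM^\sigma$ multiply $H^\rho$ for all $|\rho|\le\sigma$, and in particular are bounded.
\item[(M2)] For $0<\sigma<1$, a bounded function $a$ lies in $\cM^\sigma$ if and only if $\|f\,\mathcal G_a\|_0\lesssim\|f\|_\sigma$, where
$\mathcal G_a(\theta)^2=\int_\T|a(\theta)-a(\phi)|^2|e^{i\theta}-e^{i\phi}|^{-1-2\sigma}\dd\phi$.
\item[(M3)] If $a\in\cM^\sigma$ and $\Phi$ is smooth near the essential range of $a$, then $\Phi\circ a\in\cM^\sigma$.
\end{itemize}

\subsection{Arc parametrizations}
We norm $X^\sigma$ by $\|h\|_\infty+\|h'\circ\cos\|_{\cM^\sigma}$. Since $(h\circ\cos)'\in\cM^\sigma\subset H^\sigma$,
\begin{equation}\label{eq:emb}
\|h\circ\cos\|_{\sigma+1}\lesssim\|h\|_{X^\sigma}.
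\end{equation}
Let $X_0^\sigma$ be the closure of the polynomials in $X^\sigma$. By (M1),
\begin{equation}\label{eq:X0}
X_0^0=C^1,\qquad X_0^\sigma=X^\sigma\ \text{ if }\sigma>\tfrac12,\qquad
C^{m,\alpha}\hookrightarrow X_0^\sigma\ \text{ if }m+\alpha>\sigma+1 .
\end{equation}
Write $h[t,\tau]=(h(t)-h(\tau))/(t-\tau)$. A function $z\in X^\sigma$ is bi-Lipschitz if $\inf|z[t,\tau]|>0$. This is an open condition in $X^\sigma$.

\begin{definition}
A configuration $\br=(\br_1,\dots,\br_M)\in(X^\sigma)^{2M}$ is \emph{$\sigma$-admissible} if the maps $\br_j:[-1,1]\to\R^2$ are real and bi-Lipschitz and have disjoint images. For a set $K$ of configurations, $K_\delta$ is its open $\delta$-neighbourhood in the complex space $(X^\sigma)^{2M}$.
\end{definition}

The next lemma, proved in Appendix \ref{app:tip}, controls the behaviour at the tips.

\begin{lemma}\label{lem:tip}
Let $\sigma\ge0$.
\begin{itemize}
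\item[(i)] The maps $h\mapsto h[\cos\theta,\pm1]$ are bounded from $X^\sigma$ to $\cM^\sigma$.
\item[(ii)] If $\chi$ is odd and Lipschitz on $\T$ and $\chi'\in\cM^\sigma$, then $\chi/\sin\theta\in\cM^\sigma$.
\item[(iii)] Let $z\in X^\sigma$ be bi-Lipschitz, and let $q$ be an even square root of $b(\theta)=z[\cos\theta,1]\,z[\cos\theta,-1]$ that is continuous on $(0,\pi)$. Then $q\in\cM^\sigma$.
\end{itemize}
\end{lemma}

\subsection{Integral means of conformal maps}
Let $\cS$ be the class of univalent functions on $\D$ with $f(0)=0$ and $f'(0)=1$. We use Koebe's growth, distortion and covering theorems freely \cite[Chapter 1]{Pom}. For $\gamma\ge0$ set
\[
I_f(\gamma,\varepsilon)=\int_\T|f'((1-\varepsilon)e^{i\theta})|^{-\gamma}\dd\theta,\qquad
B(-\gamma)=\sup_{f\in\cS}\limsup_{\varepsilon\to0}\frac{\log I_f(\gamma,\varepsilon)}{\log(1/\varepsilon)} .
\]
The function $\gamma\mapsto B(-\gamma)$ is convex and satisfies $0\le B(-\gamma)\le\gamma$ \cite[Chapter 8]{Pom}. Moreover $B(-1)\ge0.127$ \cite{Kay}. Hence $\gamma+B(-\gamma)$ is strictly increasing, and it equals $1$ at a unique $\gamma_*\in(0,1)$. We define
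\[
s_*=(\gamma_*-1)/2 .
\]
Convexity gives $\gamma_*\ge1/(1+B(-1))$. The bound $B(-1)\le0.403$ of \cite{HSh} thus yields $s_*>-0.144$, and the bound $B(-1)<\frac14$ of the preprint \cite{OAI} yields $s_*>-0.1$. Our proofs use neither of these upper bounds.

The \emph{$\gamma$-energy} of a positive measure $\nu$ is $\iint|x-y|^{-\gamma}\dd\nu(x)\dd\nu(y)$. The following lemma is proved in Appendix \ref{app:fractal}.

\begin{lemma}\label{lem:fractal}
Let $0\le\gamma<1$.
\begin{itemize}
\item[(i)] If $\gamma\le\gamma_*$, then $I_f(\gamma,\varepsilon)\lesssim\varepsilon^{\gamma-1}$ uniformly in $f\in\cS$ and $\varepsilon\in(0,1)$.
\item[(ii)] If $\gamma>\gamma_*$, there are a bi-Lipschitz arc $\Gamma$ and a point $x_0\in\Gamma$, not an endpoint, such that the equilibrium measure of $\Gamma$ has infinite $\gamma$-energy on every neighbourhood of $x_0$.
\end{itemize}
\end{lemma}

\section{Boundary Integral Formulation}\label{sec:bif}

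Layer potentials reduce the Dirichlet and Neumann problems for a second-order operator with constant coefficients to equations on the arcs \cite[Section 3]{PHJ}. We describe a class of such equations that contains those of \cite{PHJ}. For $x\in\C^2$ put $x_\pm=x_1\pm ix_2$, so that $x\cdot x=x_+x_-$.

\begin{definition}\label{def:kernel}
An \emph{admissible kernel} is a function
\begin{equation}\label{eq:kernel}
G(x)=E(x)\log(x\cdot x)+\sum_{|n|\le N}E_n(x)\,(x_+/x_-)^n ,
\end{equation}
where $E$ and the $E_n$ are entire on $\C^2$, with scalar or square matrix values. It is \emph{elliptic} if $E(0)$ is invertible. It is of \emph{Laplace type} if, in addition, $E_n(0)=0$ for $n\ne0$.
\end{definition}

The fundamental solutions assumed in \cite[Section 3.2]{PHJ} are of Laplace type. The terms with $n\ne0$ occur in elasticity. The weakly singular BIO with kernel $G$ is
\[
(\bV_\br[G]\lambda)_i(t)=\sum_{j=1}^M\int_{-1}^1G(\br_i(t)-\br_j(\tau))\lambda_j(\tau)\dd\tau,\qquad i=1,\dots,M .
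\]
For complex $\br$ near an admissible configuration, $x=\br_i(t)-\br_j(\tau)$ satisfies $\Re(x\cdot x)>0$ unless $(i,t)=(j,\tau)$. We then use the principal logarithm in \eqref{eq:kernel}.

Let $\sD_0=\mathrm d/\mathrm dt$. Let $\sD_1,\sD_2$ act on the $j$th arc as multiplication by the two components of $\br_j'$, and let $\sD_3$ be the identity. Given admissible kernels $G$ and $G_{kl}$, we set
\begin{equation}\label{eq:maue}
\bV_\br=\bV_\br[G],\qquad \bW_\br=\sum_{k,l=0}^3\sD_k\bV_\br[G_{kl}]\sD_l .
\end{equation}
The second formula is the Maue-type representation of the hypersingular BIO. The \emph{Laplace case} is $G=-\frac1{4\pi}\log(x\cdot x)$ and $\bW_\br=\sD_0\bV_\br\sD_0$.

\begin{problem}[Dirichlet and Neumann integral equations]\label{prob}
Given entire functions $f,f_0,\dots,f_3$ on $\C^2$, find $\lambda_\br$ and $\mu_\br$ such that
\[
\bV_\br\lambda_\br=f\circ\br,\qquad \bW_\br\mu_\br=\sum_{k=0}^3\sD_k(f_k\circ\br).
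\]
\end{problem}

The Neumann data include restrictions of entire functions. They also include the conormal derivative of an entire incident field multiplied by the length element.

\section{Holomorphic Extensions}\label{sec:ext}

\subsection{Holomorphic maps in Banach spaces}
We use two standard facts \cite{Kato,Muj}.
\begin{itemize}
\item[(H1)] Let $z\mapsto A_z\in\mathcal L(H^a_e,H^b_e)$ be locally bounded on an open subset of a Banach space. If $\langle A_zf,g\rangle$ is holomorphic for all even trigonometric polynomials $f,g$, then $A_z$ is holomorphic in operator norm.
\item[(H2)] The isomorphisms between two Banach spaces form an open set, on which inversion is holomorphic.
\end{itemize}
A map that is holomorphic near each point of a compact set $K$ is bounded and holomorphic on some $K_\delta$, by a finite covering argument. It therefore suffices to work locally.

\subsection{The Cauchy integral}
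For a bi-Lipschitz embedding $\zeta:\T\to\C$ let
\[
\cC v(\theta)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\T\frac{v(\phi)\zeta'(\phi)}{\zeta(\phi)-\zeta(\theta)}\dd\phi .
\]
By \cite{CMM,Dav}, the principal value converges in $L^2$, and $\cC$ is bounded on $L^2$ in terms of the bi-Lipschitz constants of $\zeta$.

\begin{lemma}\label{lem:cauchy}
For $v\in H^1$,
\begin{equation}\label{eq:comm}
(\cC v)'=\zeta'\,\cC(v'/\zeta').
\end{equation}
If $\zeta'$ and $1/\zeta'$ lie in $\cM^\sigma$, then $\cC$ is bounded on $H^\rho$ for $0\le\rho\le\sigma+1$, in terms of these two multiplier norms and the bi-Lipschitz constants.
\end{lemma}

\begin{proof}
For smooth $v,g$, apply Stokes' theorem to $v(\phi)g(\theta)\,\mathrm d\log(\zeta(\phi)-\zeta(\theta))$ on the part of $\T^2$ where $|\theta-\phi|>\varepsilon$. The area integral tends to $\pi i\int_\T\big(g'\,\cC v+g\,\zeta'\cC(v'/\zeta')\big)$. Up to sign, the boundary integral is
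\[
\int_\T\big(v(\theta+\varepsilon)g(\theta)-v(\theta)g(\theta+\varepsilon)\big)
\frac{\zeta'(\theta+\varepsilon)-\zeta'(\theta)}{\zeta(\theta+\varepsilon)-\zeta(\theta)}\dd\theta .
\]
This is $O(\|\zeta'(\cdot+\varepsilon)-\zeta'\|_{L^1})$ and tends to zero, which proves \eqref{eq:comm}. Thus $\cC$ is bounded on $H^1$, and by interpolation on $H^\rho$ for $0\le\rho\le1$. If it is bounded on $H^\rho$ with $0\le\rho\le\sigma$, then \eqref{eq:comm} and (M1) show that it is bounded on $H^{\rho+1}$. Induction finishes the proof.
\end{proof}

\subsection{Opening an arc}
Let $z\in X^\sigma$ be bi-Lipschitz with $z(\pm1)=\pm1$, and put $Z=z\circ\cos$. The function $q$ of Lemma \ref{lem:tip} satisfies $q^2\sin^2\theta=1-Z^2$. Define
\[
\zeta(\theta)=Z(\theta)+iq(\theta)\sin\theta .
\]
Then $\zeta(-\theta)=1/\zeta(\theta)$ and $Z=\frac12(\zeta+1/\zeta)$. Consequently,
\begin{equation}\label{eq:factor}
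Z(\theta)-Z(\phi)=\frac{(\zeta(\theta)-\zeta(\phi))(\zeta(\theta)-\zeta(-\phi))}{2\zeta(\theta)} .
\end{equation}

\begin{lemma}\label{lem:open}
The map $\zeta$ is a bi-Lipschitz embedding of $\T$ whose image surrounds $0$. The functions $\zeta^{\pm1}$ and $(\zeta')^{\pm1}$ lie in $\cM^\sigma$. All bounds are locally uniform in $z$.
\end{lemma}

\begin{proof}
Differentiating $Z=\frac12(\zeta+1/\zeta)$ gives $\zeta'=i\zeta\,z'(\cos\theta)/q$. Hence $\zeta$ is Lipschitz, and the multiplier statements follow from Lemma \ref{lem:tip} and (M3). By \eqref{eq:factor},
\[
|\zeta(\theta)-\zeta(\phi)|\,|\zeta(\theta)-\zeta(-\phi)|\gtrsim|\cos\theta-\cos\phi|
=\tfrac12|e^{i\theta}-e^{i\phi}|\,|e^{i\theta}-e^{-i\phi}| .
\]
The Lipschitz bound for the second factor on the left gives the lower bound for the first. Since $\zeta(0)=1$, $\zeta(\pi)=-1$ and $\zeta(-\theta)=1/\zeta(\theta)$, the winding number about $0$ is odd, hence nonzero.

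For $z$ near a given $z^0$, with corresponding $b^0$ and $q^0$, we take $q=q^0(b/b^0)^{1/2}$. The root is given by the binomial series in $\cM^\sigma$, by Lemma \ref{lem:tip}(i). This gives local uniformity.
\end{proof}

\subsection{The complex logarithmic operator}
Fix a bi-Lipschitz $z^0\in X^\sigma$. Choose a continuous branch of $\log(z^0(t)-z^0(\tau))$ on $\{t>\tau\}$ and extend it symmetrically to a kernel $k_{z^0}$. For $z$ near $z^0$ put
\[
k_z(t,\tau)=k_{z^0}(t,\tau)+\log\big(z[t,\tau]/z^0[t,\tau]\big),
\]
with the principal logarithm, and let $\Lambda_z$ be the operator with kernel $k_z$. Integrating the bound $|\nabla k_z|\lesssim|t-\tau|^{-1}$ gives $|k_z|\lesssim1+|\log|t-\tau||$.

\begin{theorem}\label{thm:log}
Let $s\in\R$ and $\sigma=\sigma(s)$. The map $X^\sigma\ni z\mapsto\Lambda_z\in\mathcal L(T^s,W^{s+1})$ is holomorphic near $z^0$. For each $n\ge1$, the operator with kernel $(h[t,\tau]/z[t,\tau])^n$ belongs to the same space and is jointly holomorphic in $z$ and $h\in X^\sigma$.
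\end{theorem}

\begin{proof}
We first prove local boundedness from $H^\sigma_e$ to $H^{\sigma+1}_e$. A complex affine change of $z$ adds a constant to the kernel, so we may assume $z(\pm1)=\pm1$. Let $f$ be smooth and even. The bound on $k_z$ shows that $\Lambda_zf$ is continuous on $\T$ and that $\|\Lambda_zf\|_0\lesssim\|f\|_0$.

Pair $\Lambda_zf$ with $g'$, where $g\in C_c^\infty(0,\pi)$, and integrate by parts over $|\theta-\phi|>\varepsilon$. Since the kernel is symmetric, the boundary terms combine into
\[
\int k_z(\cos\phi,\cos(\phi+\varepsilon))\big(f(\phi+\varepsilon)g(\phi)-f(\phi)g(\phi+\varepsilon)\big)\dd\phi=O(\varepsilon|\log\varepsilon|).
\]
Taking the logarithmic derivative of \eqref{eq:factor} and using that $f$ is even, we obtain
\begin{equation}\label{eq:der}
(\Lambda_zf)'(\theta)=\mathrm{p.v.}\!\int_0^\pi\frac{Z'(\theta)f(\phi)}{Z(\theta)-Z(\phi)}\dd\phi
=-\pi i\,\zeta'\,\cC(f/\zeta')-\frac{\zeta'}{\zeta}\int_0^\pi f .
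\end{equation}
This holds on $(0,\pi)$ and, by parity, on $(-\pi,0)$. As $\Lambda_zf$ is continuous, it holds on $\T$. Lemmas \ref{lem:cauchy} and \ref{lem:open} now give $\|\Lambda_zf\|_{\sigma+1}\lesssim\|f\|_\sigma$, locally uniformly in $z$.

This proves local boundedness for $s\ge0$. Transposition gives it for $s\le-1$, and interpolation between $s=-1$ and $s=0$ gives the remaining range. The map $z\mapsto k_z-k_{z^0}$ is holomorphic into $L^\infty$, so (H1) applies. Finally, the $n$th derivative of $\Lambda_z$ in the direction $h$ has kernel $(-1)^{n-1}(n-1)!\,(h[t,\tau]/z[t,\tau])^n$, and it is jointly holomorphic in $(z,h)$.
\end{proof}

\section{Shape Holomorphy of Domain-to-Solution Maps}\label{sec:main}

\subsection{The operators on multiple arcs}

\begin{theorem}\label{thm:op}
Let $s\in\R$, and let $K$ be a compact set of $\sigma(s)$-admissible configurations. For any admissible kernels there is $\delta>0$ such that
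\[
\br\mapsto\bV_\br\in\mathcal L(T^s,W^{s+1})\qquad\text{and}\qquad
\br\mapsto\bW_\br\in\mathcal L(U^{s+1},Y^s)
\]
are bounded and holomorphic on $K_\delta$. The off-diagonal blocks of $\bV_\br$ are compact, and so is $\bW_\br-\sD_0\bV_\br[G_{00}]\sD_0$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma(s)$ and note that $|s|,|s+1|\le\sigma+1$.

\emph{Self-interactions.} Let $z_\pm=(\br_j)_\pm$ and $x=\br_j(t)-\br_j(\tau)$. At the real base point we have $z_-=\overline{z_+}$, and we choose conjugate branches there. Near that point,
\[
\log(x\cdot x)=k_{z_+}(t,\tau)+k_{z_-}(t,\tau),\qquad x_+/x_-=z_+[t,\tau]/z_-[t,\tau].
\]
By Theorem \ref{thm:log}, each of the kernels $\log(x\cdot x)$ and $(x_+/x_-)^n$, $n\in\mathbb Z$, defines a holomorphic family $A_\br\in\mathcal L(T^s,W^{s+1})$. Expand an entire factor as $E(y-y')=\sum_{\alpha,\beta}c_{\alpha\beta}\,y^\alpha y'^\beta$. Multiplying the kernel by $E(x)$ produces the operator
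\[
u\mapsto\sum_{\alpha,\beta}c_{\alpha\beta}\,\br_j^\alpha\,A_\br(\br_j^\beta u).
\]
By \eqref{eq:emb} and (M1), the components of $\br_j$ multiply both $T^s$ and $W^{s+1}$. Since $\sum|c_{\alpha\beta}|R^{|\alpha|+|\beta|}<\infty$ for every $R$, the series converges locally uniformly in operator norm. Its sum is therefore holomorphic.

\emph{Cross-interactions.} Let $\mathcal A$ be the space of functions on $\T^2$ whose Fourier coefficients satisfy $\sum(1+n^2)^{\sigma+1}(1+l^2)^{\sigma+1}|k_{nl}|^2<\infty$. As $\sigma+1>\frac12$, it is a Banach algebra whose characters are the point evaluations. For $i\ne j$, the components of $x=\br_i(\cos\theta)-\br_j(\cos\phi)$ are bounded linear functions of $\br$ with values in $\mathcal A$, by \eqref{eq:emb}. The spectrum of $x\cdot x$ is its range, which lies in the open right half-plane. By the holomorphic functional calculus, $\log(x\cdot x)$ and $(x_+/x_-)^{\pm1}=x_\pm^2/(x\cdot x)$ are holomorphic in $\br$ with values in $\mathcal A$. Hence so is $G(x)$. Kernels in $\mathcal A$ define Hilbert--Schmidt operators $H^{-\sigma-1}\to H^{\sigma+1}$, so these blocks are holomorphic and compact.

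\emph{The hypersingular operator.} The operator $\sD_0$ is bounded $H^{s+1}\to H^s$ and does not depend on $\br$. For $k\ge1$, $\sD_k$ is multiplication by an element of $\cM^\sigma$ that is a continuous affine function of $\br$. Choose $\rho\in[s,s+1]$ with $|\rho|=\sigma$. Then $\sD_k$ factors as $H^{s+1}\subset H^\rho\to H^\rho\subset H^s$, and at least one of the inclusions is compact. The assertions on $\bW_\br$ follow from \eqref{eq:maue}.
\end{proof}

\subsection{The Fredholm property}
We begin with the logarithmic kernel on a single arc that is only bi-Lipschitz.

\begin{lemma}\label{lem:lip}
Let $z\in X^0$ be bi-Lipschitz, and let $L$ have kernel $\log|z(t)-z(\tau)|^2$. For $-\frac12\le s\le s_*$, the operator $\sD_0L\sD_0:U^{s+1}\to Y^s$ is an isomorphism, and $L:T^s\to W^{s+1}$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
The maps $\sD_0:U^{s+1}\to T^s$ and $\sD_0:W^{s+1}\to Y^s$ are Fredholm of indices $-1$ and $1$. Thus the second assertion follows from the first. For the first we may assume $z(\pm1)=\pm1$. Put $\gamma=2s+1\in[0,\gamma_*]$. Let $\Omega$ be the interior of the curve $\zeta(\T)$, let $d$ be the distance to $\partial\Omega$, and let $\psi:\D\to\Omega$ be conformal. For $a\in\D$ let
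\[
Q_a=\{w:\ |a|\le|w|<1,\ |\arg w-\arg a|\le\pi(1-|a|)\}.
\]
We use four known results.
\begin{itemize}
\item[(F1)] The map $e^{i\theta}\mapsto\zeta(\theta)$ extends to a bi-Lipschitz homeomorphism of $\C$ \cite{Tuk}. The weighted trace theorem for the disc \cite[Section 2.9]{Tri} therefore transfers to $\Omega$, as follows. If $F\in C(\overline\Omega)$ is locally Lipschitz in $\Omega$, then
\[
|F\circ\zeta|_{s+1}^2\lesssim\mathcal E(F):=\int_\Omega|\nabla F|^2d^{-\gamma}.
\]
Every Lipschitz $g$ on $\T$ equals $F\circ\zeta$ for such an $F$ with $\mathcal E(F)\lesssim|g|_{s+1}^2$.
\item[(F2)] As $\Omega$ is a quasidisc, $\psi$ is H\"older continuous on $\overline\D$ and $\operatorname{diam}\psi(Q_a)\lesssim d(\psi(a))$ \cite[Chapter 5]{Pom}.
\item[(F3)] For the same reason there is $c>0$ such that every locally injective holomorphic $h$ on $\Omega$ with $|h''/h'|\le c/d$ is injective \cite{MaSa}. The constant is invariant under similarities.
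\item[(F4)] The Bergman projection $P$ of $\D$ is bounded on $L^2(\omega)$ if $\int_{Q_a}\omega\int_{Q_a}\omega^{-1}\lesssim|Q_a|^2$ for all $a$ \cite{BB}.
\end{itemize}

\emph{Step 1: a weight.} We verify the condition in (F4) for
\[
\omega(w)=\big((1-|w|^2)|\psi'(w)|\big)^{-\gamma}\cong d(\psi(w))^{-\gamma}.
\]
Let $m_a(w)=(w+a)/(1+\bar aw)$, and let $f\in\cS$ be the affine normalization of $\psi\circ m_a$. Then $f(\D)$ is similar to $\Omega$, and
\[
\omega(m_a(w))=\omega(a)\big((1-|w|^2)|f'(w)|\big)^{-\gamma}.
\]
Put $\eta=c/6$ and $\tilde f(w)=\int_0^w(f')^{1+\eta}$. At the point $f(w)$, the function $h=\tilde f\circ f^{-1}$ satisfies
\[
\Big|\frac{h''}{h'}\Big|=\frac{\eta|f''(w)|}{|f'(w)|^2}\le\frac{6\eta}{(1-|w|^2)|f'(w)|}\le\frac{c}{\operatorname{dist}(f(w),\partial f(\D))}.
\]
Hence $\tilde f\in\cS$ by (F3). H\"older's inequality and Lemma \ref{lem:fractal}(i) give
\[
I_f(\gamma,\varepsilon)\lesssim I_{\tilde f}(\gamma,\varepsilon)^{1/(1+\eta)}\lesssim\varepsilon^{-(1-\gamma)/(1+\eta)},
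\]
uniformly in $a$. Since $|m_a'|^2\lesssim|Q_a|$ on $m_a^{-1}(Q_a)$, it follows that
\[
\int_{Q_a}\omega\lesssim|Q_a|\,\omega(a)\int_0^1\varepsilon^{-\gamma-(1-\gamma)/(1+\eta)}\dd\varepsilon\lesssim|Q_a|\,\omega(a).
\]
By (F2), $\omega^{-1}\lesssim\omega(a)^{-1}$ on $Q_a$. So $P$ is bounded on $L^2(\omega)$.

\emph{Step 2: harmonic conjugation.} Let $g$ be real, even and Lipschitz on $\T$. By (F2) and Privalov's theorem, there is a holomorphic $\Phi$ on $\Omega$, continuous on $\overline\Omega$, with $\Re\Phi\circ\zeta=g$. Let $F$ be the extension of $g$ in (F1). By Dirichlet's principle, $(F-\Re\Phi)\circ\psi\in H_0^1(\D)$. Its derivative $\partial_w$ is therefore orthogonal to the Bergman space, that is, $(\Phi\circ\psi)'=2P\,\partial_w(F\circ\psi)$. Step 1 and a change of variables give
\[
|\Phi\circ\zeta|_{s+1}^2\lesssim\mathcal E(\Phi)\lesssim\mathcal E(F)\lesssim|g|_{s+1}^2 .
\]

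\emph{Step 3: solving the equation.} Define $v$ by $iv=\Phi(\zeta)-\Phi(1/\zeta)$. Since $1/\zeta(\theta)=\zeta(-\theta)$ and $g$ is even, $v$ is real and odd, and $\|v\|_{s+1}\lesssim|g|_{s+1}$. As $0\in\Omega$, we have $\cC\zeta^n=\pm\zeta^n$ for $n\ge0$ and $\cC\zeta^n=\mp\zeta^n$ for $n<0$, with the sign given by the orientation. Approximating $\Phi$ uniformly by polynomials, we find
\[
\cC(iv)=\pm\big(\Phi(\zeta)+\Phi(1/\zeta)-2\Phi(0)\big).
\]
By \eqref{eq:der} and \eqref{eq:comm}, $(Lu')'=-2\pi(\Re\cC(iu))'$ for smooth, real, odd $u$. Both sides are continuous in $u\in H^{s+1}$. Hence $(Lv')'=\mp4\pi g'$.

The bound on $v$ and the density of Lipschitz functions show that $\sD_0L\sD_0$ is onto. For $s=-\frac12$ it is a symmetric operator from $U^{1/2}$ onto its dual, so it is injective. It is then injective on the smaller spaces $U^{s+1}$ too.
\end{proof}

\begin{lemma}\label{lem:fred}
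Let $s\ge-\frac12$, let $\br$ be $\sigma(s)$-admissible, and let $G$ and $G_{00}$ be elliptic. Assume one of the following:
\begin{itemize}
\item[(a)] $s>\frac12$;
\item[(b)] the components of $\br$ lie in $X_0^{\sigma(s)}$;
\item[(c)] $s\le s_*$, and $G$ and $G_{00}$ are of Laplace type.
\end{itemize}
Then $\bV_\br:T^s\to W^{s+1}$ and $\bW_\br:U^{s+1}\to Y^s$ are Fredholm of index zero.
\end{lemma}

\begin{proof}
By the compactness statements in Theorem \ref{thm:op} and the indices of $\sD_0$, it suffices to treat $\bV_\br$ on one arc. Note that a kernel in $H^1(\T^2)$ defines a Hilbert--Schmidt operator $H^s\to H^{s+1}$ for $-1\le s\le0$, because $(1+|n|)^{s+1}(1+|l|)^{-s}\le2+|n|+|l|$.

In case (c), the function $G(x)-E(0)\log(x\cdot x)$ is continuous on $\R^2$ and its gradient is locally $O(1+|\log|x||)$. The kernel of $\bV_\br-E(0)L$ therefore lies in $H^1(\T^2)$, and Lemma \ref{lem:lip} applies.

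Case (a) is contained in (b) by \eqref{eq:X0}. For (b), let $\Lambda$ have kernel $\log|t-\tau|$. It maps $1$ to $-\pi\log2$ and $\cos n\theta$ to $-\frac\pi n\cos n\theta$, so it is an isomorphism $T^s\to W^{s+1}$. If $\br$ is an admissible polynomial, the kernel of $\bV_\br-2E(0)\Lambda$ is
\[
2\big(E(\br(t)-\br(\tau))-E(0)\big)\log|t-\tau|
\]
plus a smooth function, and lies in $H^1(\T^2)$. This operator is thus compact for $s=0$. By Theorem \ref{thm:op} it is bounded for all $s$, so by interpolation it is compact for all $s$. A general $\br$ in (b) is a limit of admissible polynomials, and $\bV_\br$ is norm continuous in $\br$. Hence $\bV_\br-2E(0)\Lambda$ is again compact.
\end{proof}

\subsection{Holomorphy of the solutions}

\begin{theorem}\label{thm:sol}
Let $s\ge-\frac12$, let $G$ and $G_{00}$ be elliptic, and let $K$ be a compact set of $\sigma(s)$-admissible configurations. Suppose that each $\br\in K$ satisfies one of (a), (b), (c) in Lemma \ref{lem:fred}. Suppose also that, for $\br\in K$, $\bV_\br$ is injective on $T^{-1/2}$ and $\bW_\br$ is injective on $U^{1/2}$. Then, for some $\delta>0$, the inverses $\bV_\br^{-1}\in\mathcal L(W^{s+1},T^s)$ and $\bW_\br^{-1}\in\mathcal L(Y^s,U^{s+1})$, and the solutions
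\[
\br\mapsto\lambda_\br\in T^s,\qquad\br\mapsto\mu_\br\in U^{s+1}
\]
of Problem \ref{prob}, are bounded and holomorphic on $K_\delta$.
\end{theorem}

\begin{proof}
On $K$ both operators are injective and Fredholm of index zero, hence invertible. Theorem \ref{thm:op} and (H2) give the claim for the inverses. By \eqref{eq:emb}, the power series of $f\circ\br$ and $f_k\circ\br$ converge locally uniformly in the algebra $W^{\sigma(s)+1}\subset W^{s+1}$. The operators $\sD_k:W^{s+1}\to Y^s$ are continuous affine functions of $\br$. So the data are holomorphic, and hence so are the solutions.
\end{proof}

For $s<-\frac12$, holomorphy of the solutions follows from the case $s=-\frac12$ by inclusion. The H\"older conditions in the introduction follow from (b) and \eqref{eq:X0}.

\subsection{Parametric holomorphy}

\begin{corollary}
Let $\br_{\bm y}=\br^0+\sum_{n\ge1}y_n\br^n$ for $\bm y\in[-1,1]^{\mathbb N}$, where the norms $b_n$ of $\br^n$ in $(X^{\sigma(s)})^{2M}$ lie in $\ell^p$ for some $p\in(0,1)$. If every $\br_{\bm y}$ is admissible, then $\bm y\mapsto\bV_{\br_{\bm y}}$ and $\bm y\mapsto\bW_{\br_{\bm y}}$ are continuous and $(\bm b,p,\varepsilon)$-holomorphic in the sense of \cite{CCS} for some $\varepsilon>0$. Under the hypotheses of Theorem \ref{thm:sol}, so are the solutions.
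\end{corollary}

\begin{proof}
The map $\bm y\mapsto\br_{\bm y}$ is continuous, so its image $K$ is compact. Take $\varepsilon<\delta$. If $\rho_n>1$, $\sum(\rho_n-1)b_n\le\varepsilon$ and $\operatorname{dist}(w_n,[-1,1])<\rho_n-1$, then $\br_{\bm w}\in K_\delta$. These neighbourhoods of $[-1,1]$ contain the Bernstein ellipses with parameters $\rho_n$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Throughout this section we consider the Laplace case on one arc.

\subsection{The space of parametrizations}
Let $P_+$ be the projection onto positive frequencies. The next lemma is proved in Appendix \ref{app:hankel}.

\begin{lemma}\label{lem:hankel}
Let $\sigma>0$ and let $\chi$ be real and Lipschitz on $\T$. If $\|P_+(\chi p)\|_{\sigma+1}\lesssim\|p\|_\sigma$ for all trigonometric polynomials $p$ with only negative frequencies, then $\chi'\in\cM^\sigma$.
\end{lemma}

\begin{theorem}\label{thm:nec}
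Let $h:[-1,1]\to\R$, and suppose that $\br^\varepsilon(t)=(t+\varepsilon h(t),0)$ is injective for all small real $\varepsilon$. Then $h$ is Lipschitz, and the following hold.
\begin{itemize}
\item[(i)] Let $s\in\R$. If $\bV_{\br^\varepsilon}\in\mathcal L(T^s,W^{s+1})$ or $\bW_{\br^\varepsilon}\in\mathcal L(U^{s+1},Y^s)$ is differentiable at $\varepsilon=0$, then $h\in X^{\sigma(s)}$.
\item[(ii)] Let $s>0$ and take both right-hand sides equal to $1$. If $\lambda_{\br^\varepsilon}\in T^s$ or $\mu_{\br^\varepsilon}\in U^{s+1}$ is differentiable at $\varepsilon=0$, then $h\in H^{s+1}_{\mathrm{loc}}(-1,1)$. If moreover $s>\frac12$, then $h\in X^s$.
\end{itemize}
\end{theorem}

\begin{proof}
Injectivity means that $h[t,\tau]\ne-1/\varepsilon$ for all small $\varepsilon\ne0$, so $h$ is Lipschitz. The derivative of $\bV_{\br^\varepsilon}$ at $0$ is $-\frac1{2\pi}A$, where $A$ has kernel $h[t,\tau]$. Subtracting an affine function from $h$ changes this kernel by a constant, so we may assume $h(\pm1)=0$. Then $\chi=-h(\cos\theta)/\sin\theta$ is odd and Lipschitz, and
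\begin{equation}\label{eq:chi}
h'(\cos\theta)=\chi'(\theta)+\chi(\theta)\cot\theta .
\end{equation}
Furthermore,
\[
2h[\cos\theta,\cos\phi]=(\chi(\theta)-\chi(\phi))\cot\tfrac{\theta-\phi}2+(\chi(\theta)+\chi(\phi))\cot\tfrac{\theta+\phi}2 .
\]
Hence $Af=\pi(\chi\mathcal Hf-\mathcal H(\chi f))$ for even $f$, where $\mathcal He^{in\theta}=-i\operatorname{sign}(n)e^{in\theta}$. In particular, if $p$ has only negative frequencies and $f(\theta)=p(\theta)+p(-\theta)$, then
\begin{equation}\label{eq:hank}
P_+Af=2\pi i\,P_+(\chi p),\qquad A1=-\pi\mathcal H\chi .
\end{equation}

(i) There is nothing more to prove if $\sigma(s)=0$. Otherwise, by transposition, we may take $s=\sigma>0$. Either hypothesis makes $\sD_0A\sD_0:U^{\sigma+1}\to Y^\sigma$ bounded. Thus $|Af|_{\sigma+1}\lesssim\|f\|_\sigma$ for even $f$ of mean zero. By \eqref{eq:hank} and Lemma \ref{lem:hankel}, $\chi'\in\cM^\sigma$. Then \eqref{eq:chi} and Lemma \ref{lem:tip}(ii) give $h\in X^\sigma$.

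(ii) At $\varepsilon=0$ both operators are isomorphisms at every index, and the lifted solutions are nonzero multiples of $1$ and $\sin\theta$. By Theorem \ref{thm:op} we may differentiate the equations in the energy spaces. The hypothesis then gives $A1\in H^{s+1}$ or $A\cos\in H^{s+1}$, respectively. As $\chi$ is real, \eqref{eq:hank} yields $\chi\in H^{s+1}$ in both cases. This proves the local statement. If $s>\frac12$, then $\chi'\in\cM^s$ and we conclude as in (i).
\end{proof}

\subsection{The range of indices}

\begin{theorem}\label{thm:gap}
For every $s\in(s_*,\frac12]$ there are a $\sigma(s)$-admissible arc $\br$ and a polynomial $f$ with the following property. The equations $\bV_\br\lambda=f\circ\br$ and $\bW_\br\mu=\sD_0(f\circ\br)$ have unique solutions $\lambda\in T^{-1/2}$ and $\mu\in U^{1/2}$, but $\lambda\notin T^s$ and $\mu\notin U^{s+1}$.
\end{theorem}

\begin{proof}
Let $\br$ be bi-Lipschitz with image $\Gamma\subset\C$, and let $x_0\in\Gamma$ not be an endpoint. Let $\Psi$ map $\{|w|>1\}$ conformally onto $\C\setminus\Gamma$, fixing $\infty$. The equilibrium measure $\nu$ is the image of $\mathrm d\vartheta/2\pi$ under $\vartheta\mapsto\Psi(e^{i\vartheta})$. The Green function is $\fg=\log|\Psi^{-1}|$, extended by zero on $\Gamma$.

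\emph{Step 1: the data.} The point $x_0$ has two preimages on the unit circle. Choose $k\in\{1,2\}$ and $\alpha\in\R$ so that $\cos(k\vartheta+\alpha)>0$ at both; $k=2$ is needed only if they are antipodal. Let $\tilde\nu$ be the image of $\cos(k\vartheta+\alpha)\dd\vartheta$. It has total mass zero, $|\tilde\nu|\le2\pi\nu$, and $\tilde\nu\gtrsim\nu$ near $x_0$.

For $x\in\Gamma$ the function $(\Psi(w)-x)/w$ is outer, and the Laurent coefficients of its logarithm are polynomials in $x$ (multiples of the Faber polynomials). Hence $-\frac1{2\pi}\int\log|x-y|\dd\tilde\nu(y)$ agrees on $\Gamma$ with a polynomial $f(x_1,x_2)$.

The pull-backs of $\nu$ and $\tilde\nu$ under $\br$ have finite logarithmic energy, so they lie in $T^{-1/2}$. Call the second one $\lambda$. It has mean zero, so $\lambda=\sD_0\mu$ with $\mu\in U^{1/2}$, and $\lambda,\mu$ solve the two equations. By Lemma \ref{lem:lip}, $\bW_\br$ is injective, and only multiples of the pull-back of $\nu$ are mapped to constants by $\bV_\br$. Thus $\bV_\br$ is injective if the capacity of $\Gamma$ is not $1$. This can be arranged in the examples below by a dilation.

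It remains to choose $\Gamma$ so that $\lambda\notin T^s$. Suppose that $\lambda\in T^s$. Multiplying its lifting by a cutoff gives a positive measure in $H^s$ that dominates a multiple of the lifting of $\nu$ near a preimage of $x_0$. We derive a contradiction from this.

\emph{Step 2: $s_*<s\le0$.} By inclusion we may assume $s<0$. Put $\gamma=2s+1>\gamma_*$ and take $\Gamma,x_0$ from Lemma \ref{lem:fractal}(ii). The Fourier coefficients of $|e^{i\theta}-1|^{-\gamma}$ are $O((1+|n|)^{2s})$, so positive measures in $H^s$ have finite $\gamma$-energy. Since $\br\circ\cos$ is bi-Lipschitz near the preimage of $x_0$, $\nu$ has finite $\gamma$-energy near $x_0$. This contradicts the lemma.

\emph{Step 3: $0<s\le\frac12$.} We take $x_0=0$ and write $x=\rho e^{i\vartheta}$ with $|\vartheta-\frac\pi2|<\pi$. The indicator of a short interval of length $\rho$ has $H^{-s}$ norm $O(\rho^{1/2+s})$ if $s<\frac12$, and $O(\rho\log^{1/2}(1/\rho))$ if $s=\frac12$. The same bounds follow for $\nu(D(0,\rho))$. By Jensen's formula, they also hold for the mean of $\fg$ over $|x|=\rho$, which equals $\int_0^\rho\nu(D(0,y))\,y^{-1}\dd y$.

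For $s<\frac12$, fix $\beta\in(\frac12,\frac12+s)$ and take $\br(t)=(t,-R|t|)$. This arc is $s$-admissible by (M1). For large $R$, the sector $|\vartheta-\frac\pi2|\le\frac\pi{2\beta}$ meets $\Gamma$ only at $0$. The maximum principle gives $\fg\gtrsim\rho^\beta\cos(\beta(\vartheta-\frac\pi2))$ there for $\rho\le1$. The mean of $\fg$ is thus $\gtrsim\rho^\beta$, a contradiction.

For $s=\frac12$, put $\ell(\rho)=\log(e/\rho)$ and take $\br(t)=(t,-2|t|/\ell(|t|))$. The derivative of the second component is the restriction to $x_2=0$ of
\[
a(x)=-2\,\frac{x_1}{|x|}\,\big(\ell(|x|)^{-1}+\ell(|x|)^{-2}\big).
\]
This function is bounded on $\D$, and $|\nabla a|\lesssim1/(\rho\,\ell(\rho))$. Hardy's inequality $\int_\D|F|^2(\rho\ell)^{-2}\lesssim\|F\|_{H^1(\D)}^2$ shows that $a$ multiplies $H^1(\D)$. Taking traces, we see that $\br$ is $\frac12$-admissible. Now consider the harmonic function
\[
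u=\Im\big(x\log(ie/x)\big)=\rho\big(\ell(\rho)\sin\vartheta+(\tfrac\pi2-\vartheta)\cos\vartheta\big).
\]
On $\Gamma$ it equals $\rho(\frac\pi2-2+o(1))$, which is negative for small $\rho>0$. The maximum principle gives $\fg\gtrsim u$ in the part of a small disc about $0$ that lies above $\Gamma$. The mean of $\fg$ is thus $\gtrsim\rho\log(1/\rho)$, again a contradiction.
\end{proof}

\section{Applications: Acoustic and Elastic Waves}\label{sec:app}

\subsection{Helmholtz equation}
For $\kappa>0$, the kernel $G_\kappa=\frac i4H_0^{(1)}(\kappa|x|)$ is of Laplace type, with $E=-\frac1{4\pi}J_0(\kappa|x|)$. Maue's formula, including the length element, reads
\[
\bW_\br=\sD_0\bV_\br\sD_0+\kappa^2(\sD_1\bV_\br\sD_1+\sD_2\bV_\br\sD_2).
\]

\begin{corollary}
For the Helmholtz equation, Theorems \ref{thm:op} and \ref{thm:sol} hold for every $\kappa>0$, and the injectivity hypothesis is always satisfied.
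\end{corollary}

\begin{proof}
Let $\br$ be $0$-admissible. The union $\Gamma$ of the arcs has area zero and connected complement. For $\lambda\in T^{-1/2}$ define $m_\lambda\in H^{-2}(\R^2)$, supported on $\Gamma$, by $\langle m_\lambda,\varphi\rangle=\langle\lambda,\varphi\circ\br\rangle$. Lipschitz extension and mollification show that the functions $\varphi\circ\br$ with $\varphi$ smooth are dense in $W^{1/2}$. So $m_\lambda=0$ implies $\lambda=0$. From $\Im G_\kappa=\frac14J_0(\kappa|x|)$ we get
\[
\Im\langle\bV_\br\lambda,\bar\lambda\rangle=\frac1{8\pi}\int_{|\xi|=1}|\widehat{m_\lambda}(\kappa\xi)|^2\dd\xi .
\]
If $\bV_\br\lambda=0$, the far field of $G_\kappa*m_\lambda$ therefore vanishes. By Rellich's lemma, this potential vanishes off $\Gamma$. It lies in $L^2_{\mathrm{loc}}$, so it is zero, and $m_\lambda=0$.

For $\mu\in U^{1/2}$, consider the finite vector measure $\bm m=(m_{\sD_1\mu},m_{\sD_2\mu})$. Then $m_{\sD_0\mu}=\operatorname{div}\bm m$, and so
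\[
\Im\langle\bW_\br\mu,\bar\mu\rangle=\frac1{8\pi}\int_{|\xi|=1}|\widehat{\operatorname{curl}\bm m}(\kappa\xi)|^2\dd\xi .
\]
If $\bW_\br\mu=0$, the same argument applied to $G_\kappa*\operatorname{curl}\bm m\in L^1_{\mathrm{loc}}$ gives $\operatorname{curl}\bm m=0$. Thus $\bm m$ is the gradient of a locally integrable function, which is constant off $\Gamma$. Hence $\bm m=0$ and $\mu=0$.
\end{proof}

\subsection{Elastic waves}
With frequency $\omega>0$, and pressure and shear wavenumbers $0<\kappa_1<\kappa_2$, the fundamental solution is
\[
G=\omega^{-2}\big(\kappa_2^2G_{\kappa_2}I+\nabla\nabla^\top(G_{\kappa_2}-G_{\kappa_1})\big).
\]
We take $\bW_\br$ as given by the representation of \cite{BXY}, recalled in \cite[Section 6.2]{PHJ}. It has the form \eqref{eq:maue}. The entries of its kernels are linear combinations of $G_{\kappa_1}$, $G_{\kappa_2}$ and the entries of $G$ and $\nabla(G_{\kappa_2}-G_{\kappa_1})$. The kernel $G_{00}$ is a nonzero multiple of $\omega^2JGJ+\kappa_2^2G_{\kappa_2}I$, where $J$ is the rotation by $\pi/2$.

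\begin{corollary}
Theorem \ref{thm:op} holds for elastic waves. Under the injectivity hypothesis, so does Theorem \ref{thm:sol} in cases (a) and (b).
\end{corollary}

\begin{proof}
We have $G_{\kappa_2}-G_{\kappa_1}=(x\cdot x)e_1(x)\log(x\cdot x)+e_2(x)$, with $e_1,e_2$ entire and $e_1(0)=(\kappa_2^2-\kappa_1^2)/(16\pi)$. Each quotient $x_ix_j/(x\cdot x)$ is a linear combination of $1$ and $(x_+/x_-)^{\pm1}$. Hence all the kernels are admissible. For $G$ we find $E(0)=-(\kappa_1^2+\kappa_2^2)I/(8\pi\omega^2)$. For $G_{00}$, $E(0)$ is a nonzero multiple of $(\kappa_1^2-\kappa_2^2)I$. So both are elliptic.
\end{proof}

\section{Conclusions and Future Work}\label{sec:end}

The space $X^{\sigma(s)}$ is the optimal space for shape holomorphy of the two BIOs at every index $s$. In the Laplace case it also serves for the solutions exactly when $s\le s_*$ or $s>\frac12$. Two questions remain open. For $s_*<s\le\frac12$ we proved holomorphy of the solutions on $X_0^{\sigma(s)}$, but we did not identify a largest space for them. For elasticity on arcs that are merely bi-Lipschitz, we proved holomorphy of the operators, but did not determine the indices at which they are invertible.

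\appendix

\section{Proof of Lemma \ref{lem:tip}}\label{app:tip}

Let $a\in\cM^\sigma$, and let $k(\theta,y)$ be smooth on $\R\times[0,1]$ and vanish for $|\theta|\ge2$. We claim that
\begin{equation}\label{eq:avg}
\Big\|\int_0^1k(\theta,y)\,a(y\theta)\dd y\Big\|_{\cM^\sigma}\lesssim\|a\|_{\cM^\sigma}.
\end{equation}
Multiply $a$ by a cutoff that equals $1$ on $[-2,2]$ and is supported in $(-\pi,\pi)$. This gives a multiplier $a_1$ of $H^\sigma(\R)$. Rescaling shows that, on $\R$,
\[
|a_1(y\,\cdot)f|_\sigma\lesssim\|a\|_{\cM^\sigma}\big(|f|_\sigma+y^\sigma\|f\|_0\big).
\]
The functions $a_1(y\,\cdot)$, $0<y\le1$, are thus uniformly bounded multipliers, and integration in $y$ gives \eqref{eq:avg}.

\emph{Parts (i) and (ii).} Near $\theta=0$, apply \eqref{eq:avg} to
\[
h[\cos\theta,1]=\int_0^1\frac{\theta\sin(y\theta)}{1-\cos\theta}\,h'(\cos y\theta)\dd y,\qquad
\frac{\chi(\theta)}{\sin\theta}=\int_0^1\frac{\theta}{\sin\theta}\,\chi'(y\theta)\dd y .
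\]
The same argument treats $h[\cos\theta,-1]$ and $\chi/\sin\theta$ near $\theta=\pi$. Elsewhere the denominators are smooth and nonzero, and the numerators lie in $H^{\sigma+1}\subset\cM^\sigma$.

\emph{Part (iii).} By (i), $b\in\cM^\sigma$. The case $\sigma=0$ is trivial. If $\sigma>\frac12$, then $b$ is continuous and nonzero on $\T$. So $q$ is locally a smooth function of $b$, and (M3) applies.

Let $0<\sigma\le\frac12$. The arc may now spiral at a tip, so $q$ need not be a function of $b$ there. By (M2), it suffices to prove $\mathcal G_q\lesssim\mathcal G_b$. Since both functions are even, we may restrict $\theta$ and $\phi$ to $(0,\pi)$. By symmetry we consider only $\phi>\theta$. Note that $|b'(\phi)|\lesssim1/\sin\phi$.

Put $c=\frac12\inf|b|$, and let $\phi_0\in(\theta,\pi)$ be the first point with $|b(\phi_0)-b(\theta)|=c$. For $\phi<\phi_0$, and for all $\phi$ if there is no such point, we have $|q(\phi)-q(\theta)|\lesssim|b(\phi)-b(\theta)|$. Let $\delta=\phi_0-\theta$ and $\delta'=\min\{\delta,\pi-\phi_0\}$. The range $\phi>\phi_0$ contributes $O(\delta'\delta^{-1-2\sigma})$ to $\mathcal G_q(\theta)^2$. On $[\phi_0,\phi_0+\delta'/2]$ we have $\sin\phi\gtrsim\delta'$. Hence $|b(\phi)-b(\theta)|\ge c/2$ on a subinterval of length $\cong\delta'$, and $\mathcal G_b(\theta)^2\gtrsim\delta'\delta^{-1-2\sigma}$. \qed

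\section{Proof of Lemma \ref{lem:hankel}}\label{app:hankel}

Taking $p=e^{-i\theta}$ and using that $\chi$ is real gives $\chi\in H^{\sigma+1}$. This suffices if $\sigma>\frac12$, so let $0<\sigma\le\frac12$.

For a Schwartz function $\eta$ write $\eta_k=2^k\eta(2^k\cdot)$, $k\ge0$. If the periodic functions $a_k$ are uniformly bounded, then
\begin{equation}\label{eq:LP}
\sum_k4^{k\sigma}\|\eta_k*(a_kp)-p\,(\eta_k*a_k)\|_0^2\lesssim\|p\|_\sigma^2 .
\end{equation}
Indeed, the $k$th squared norm is $\lesssim\int_\R|\eta_k(y)|\,\|p(\cdot-y)-p\|_0^2\dd y$, and $\sum_k4^{k\sigma}|\eta_k(y)|\lesssim|y|^{-1-2\sigma}$.

Fix $\eta$ with $\hat\eta$ positive on $(\frac12,2)$ and zero elsewhere. Since $\chi$ is Lipschitz, we can subtract from it a trigonometric polynomial of degree at most $2^{k-2}$ to leave a remainder $\chi_k$ with $\|\chi_k\|_\infty\lesssim2^{-k}$. If $p$ has only negative frequencies, then
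\[
(\eta')_k*(\chi_kp)=(\eta')_k*P_+(\chi p),\qquad 2^k(\eta')_k*\chi_k=\eta_k*\chi' .
\]
Apply \eqref{eq:LP} to $\eta'$ and $a_k=2^k\chi_k$. Together with the hypothesis, this gives
\[
\sum_k4^{k\sigma}\|p\,(\eta_k*\chi')\|_0^2\lesssim\|P_+(\chi p)\|_{\sigma+1}^2+\|p\|_\sigma^2\lesssim\|p\|_\sigma^2 .
\]
The left side depends only on $|p|$. The bound by $\|p\|_\sigma^2$ therefore also holds for $\bar p$ and for constants, and hence for every trigonometric polynomial. Now \eqref{eq:LP} with $a_k=\chi'$ yields $\|P_+(\chi'p)\|_\sigma\lesssim\|p\|_\sigma$ for all $p$. Complex conjugation gives the same bound for the negative frequencies, and the mean of $\chi'p$ is $O(\|p\|_0)$. \qed

\section{Proof of Lemma \ref{lem:fractal}}\label{app:fractal}

Put $\mathcal I(\gamma)=\sup\{\varepsilon^{1-\gamma}I_f(\gamma,\varepsilon):f\in\cS,\ 0<\varepsilon<1\}$. If $\mathcal I(\gamma)<\infty$, then $B(-\gamma)\le1-\gamma$, so $\gamma\le\gamma_*$. Both parts thus follow once we show that $\mathcal I(\gamma)=\infty$ implies the existence of an arc as in (ii), and also $\gamma>\gamma_*$. Assume $\mathcal I(\gamma)=\infty$. In Steps 1 and 2, all constants are independent of $f$ and $\varepsilon$.

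\emph{Step 1: a domain with many small discs.} Let $N$ be large, and choose $f\in\cS$ and $\varepsilon$ with $\varepsilon^{1-\gamma}I_f(\gamma,\varepsilon)\ge N$. By the distortion theorem, $\varepsilon<1/100$ if $N$ is large enough. After a rotation, a quarter of the integral comes from $|\theta|\le\pi/4$. By the distortion theorem again, the points $w_j=(1-\varepsilon)e^{ij\varepsilon}$, $|j\varepsilon|\le\pi/4$, satisfy
\begin{equation}\label{eq:big}
\sum_j\varepsilon^2\big(\varepsilon|f'(w_j)|\big)^{-\gamma}\gtrsim N .
\end{equation}
For a large absolute constant $A$ set
\[
F=\frac{i}{Af},\qquad R=\Big\{\frac{10}{9A}<|w|<1-\varepsilon,\ |\arg w|<\frac\pi3\Big\},\qquad \Pi=F(\overline R),\qquad a=\frac{3i}4 .
\]
The growth theorem gives $|F(w)|\le\frac1{10}$ for $|w|\ge40/A$, and $|F'(w_j)|\lesssim|f'(w_j)|$. As $A\to\infty$, $F(w/A)$ tends to $i/w$ in $C^1$ on $1\le|w|\le40$, uniformly in $f$. We can therefore fix $A$ so that the following hold. The closed Jordan domain $\Pi$ lies in $\D$ and misses $\pm[\frac12,1]$. Its boundary crosses the circle $|x|=\frac12$ at exactly two points. Finally, $F^{-1}(a)$ lies in a fixed compact subset of $R$.

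For a small absolute constant $c_0$ define the similarities
\[
S_j(x)=F(w_j)+ic_0\varepsilon e^{ij\varepsilon}F'(w_j)\big(x-\tfrac{3i}5\big),\qquad\text{with ratios }\ \rho_j=c_0\varepsilon|F'(w_j)| .
\]
Apply Koebe's theorems to $F$ on $D(w_j,\varepsilon)$. They show that, as $c_0\to0$,
\[
\frac{F^{-1}(S_j(x))-w_j}{ic_0\varepsilon e^{ij\varepsilon}}\longrightarrow x-\frac{3i}5\qquad\text{in }C^1(3\overline\D),
\]
uniformly in $f,\varepsilon,j$. Fix $c_0<\frac13$ so small that the following hold.
\begin{itemize}
\item $S_j(3\overline\D)\subset F(D(w_j,\varepsilon/10))$. So these discs are disjoint and lie in $\{|x|\le\frac1{10}\}$.
\item $S_j^{-1}(\Pi)\cap\overline\D$ is the region above a single crosscut that is $C^1$-close to $\Im x=\frac35$. In particular, it misses $\Sigma:=[-1,1]\cup\frac12\overline\D$.
\item $F^{-1}(S_ja)$ is within $c_0\varepsilon/20$ of $w_j-\frac3{20}c_0\varepsilon e^{ij\varepsilon}$.
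\end{itemize}
The set $R$ contains the disc of radius $\frac1{10}$ that is internally tangent to $\partial R$ at $w_j$. Use Harnack's inequality in that disc, and then along a path from its centre to $F^{-1}(a)$. This gives an absolute $c_1>0$ with
\begin{equation}\label{eq:harnack}
u(S_ja)\ge c_1\varepsilon\,u(a)\qquad\text{for every positive harmonic $u$ on $F(R)$.}
\end{equation}

\emph{Step 2: selecting discs of small total radius.} Let $J=\{j:|F'(w_j)|\le1\}$. There are at most $3/\varepsilon$ indices in all. Hence $\sum_{j\in J}\rho_j\le3c_0$, while $\sum_{j\notin J}\varepsilon^2\rho_j^{-\gamma}\le3/c_0$. By \eqref{eq:big}, we can fix $N$, $f$ and $\varepsilon$ so that
\begin{equation}\label{eq:sums}
\sum_{j\in J}\rho_j<1,\qquad\sum_{j\in J}(c_1\varepsilon)^2\rho_j^{-\gamma}\ge2 .
\end{equation}
From now on $j$ ranges over $J$.

\emph{Step 3: the arc.} The set $O=\frac12\D\setminus(\Pi\cup\bigcup_jS_j(\overline\D))$ is a Jordan domain. Along its boundary one meets $-\frac12$, then the pairs $S_j(\pm1)$ one pair after another, and then $\frac12$. Join $-\frac12$ to the first pair, each pair to the next, and the last pair to $\frac12$, by disjoint polygonal crosscuts of $O$. Let $\Gamma'$ be the union of these crosscuts and $\pm[\frac12,1]$. Define polygonal Jordan arcs from $-1$ to $1$, all contained in $\Sigma$, by
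\[
\Gamma_0=[-1,1],\qquad\Gamma_{n+1}=\Gamma'\cup\bigcup_jS_j(\Gamma_n).
\]
Their lengths are bounded, by \eqref{eq:sums}.

The arcs are uniformly chord-arc. Indeed, if two points of $\Gamma_{n+1}$ lie in the same disc $S_j(\overline\D)$, we rescale and use induction. Otherwise there are two possibilities. Either their distance is bounded below by a fixed constant, or they lie in the same component of the fixed polygonal set $\Gamma'\cup\bigcup_jS_j(\pm[\frac12,1])$. In both cases the ratio of arc to chord is bounded independently of $n$.

A subsequence of the constant-speed parametrizations therefore converges to a bi-Lipschitz map. Its image $\Gamma\subset\Sigma$ is the Hausdorff limit of the $\Gamma_n$ and satisfies $\Gamma=\Gamma'\cup\bigcup_jS_j(\Gamma)$. In particular, $\Gamma$ misses $\Pi$.

\emph{Step 4: its equilibrium measure.} Let $\nu$ be the equilibrium measure of $\Gamma$, and let $\fg$ be the Green function with pole at infinity. For $\bj=(j_1,\dots,j_n)\in J^n$ put $S_\bj=S_{j_1}\circ\dots\circ S_{j_n}$, with ratio $\rho_\bj$. Since $\Gamma\cap S_\bj(\overline\D)=S_\bj(\Gamma)$, the function $u=\fg\circ S_\bj$ is positive and harmonic on $F(R)$. Iterating \eqref{eq:harnack} gives
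\begin{equation}\label{eq:green}
\fg(S_\bj a)\ge(c_1\varepsilon)^n\fg(a).
\end{equation}
The function $u$ is nonnegative and subharmonic, and it vanishes on $[\frac12,1]$. On $3\D$, write it as a harmonic majorant $u_1$ minus the Green potential of the pull-back of $\nu$. The integral over $[\frac12,1]$ of the Green kernel of $3\D$ is bounded uniformly in the pole. Harnack's inequality thus gives
\[
\fg(S_\bj a)\le u_1(a)\lesssim\int_{1/2}^1u_1(x)\dd x\lesssim\nu(S_\bj(3\D)).
\]
For fixed $n$ the discs $S_\bj(3\D)$ are disjoint. The $\gamma$-energy of $\nu$ on $\{|x|\le\frac1{10}\}$ is therefore at least
\[
\sum_{\bj\in J^n}\nu(S_\bj(3\D))^2(6\rho_\bj)^{-\gamma}\gtrsim\Big(\sum_j(c_1\varepsilon)^2\rho_j^{-\gamma}\Big)^n\ge2^n
\]
for every $n$, so it is infinite. By compactness, there is a point $x_0\in\Gamma$ with $|x_0|\le\frac1{10}$ as required in (ii).

\emph{Step 5: $\gamma>\gamma_*$.} By \eqref{eq:sums}, there is $\gamma'\in(0,\gamma)$ with $\sum_j(c_1\varepsilon)^2\rho_j^{-\gamma'}>1$. Let $\Psi$ be the exterior conformal map of $\Gamma$, and let $f_1\in\cS$ be the normalized multiple of $1/(\Psi(1/w)-1)$. Put $p_\bj=1/\Psi^{-1}(S_\bj a)$. Since $\operatorname{dist}(S_\bj a,\Gamma)\cong\rho_\bj$ and $|S_\bj a|\le\frac1{10}$, Koebe's theorems give
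\[
1-|p_\bj|\cong\fg(S_\bj a),\qquad(1-|p_\bj|)\,|f_1'(p_\bj)|\cong\rho_\bj .
\]
For a small fixed $c$, the map $\Psi(1/\cdot)$ sends $D(p_\bj,c(1-|p_\bj|))$ into $S_\bj(3\D)$. These discs are thus disjoint for $\bj\in J^n$. By \eqref{eq:green},
\[
\int_\D\big((1-|w|)|f_1'(w)|\big)^{-\gamma'}\gtrsim\sum_{\bj\in J^n}\fg(S_\bj a)^2\rho_\bj^{-\gamma'}\longrightarrow\infty\qquad(n\to\infty).
\]
This integral would be finite if $B(-\gamma')<1-\gamma'$. Hence $\gamma_*\le\gamma'<\gamma$. \qed

\end{document}
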